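\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\Aut}{{\mathbf{Aut}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sfs}{{\rm sfs}}
\newcommand{\Tz}{{\rm Tz}}
\newcommand{\TCH}{{\rm TCH}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Additive 0-cycles and relative $K$-theory]
{Additive 0-cycles and relative $K$-theory in finite characteristic:
a short proof}
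\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Additive higher Chow groups, relative $K$-theory,
de Rham-Witt complex}
\subjclass[2020]{Primary 14C25; Secondary 19D55, 19E15}

\maketitle

\begin{quote}\emph{Abstract.}
Gupta and Krishna proved that an explicit cycle class map identifies the
additive higher Chow groups of relative 0-cycles over a regular semi-local
ring $R$ with the relative $K$-groups of the rings $R[t]/(t^m)$, as
pro-abelian groups, when $R$ is essentially of finite type over an infinite
perfect field of characteristic $p>0$. We give a short proof of their main
theorem which makes no use of Milnor $K$-theory. It also removes the
hypotheses on the base field from that theorem.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Bloch and Esnault \cite{BE} introduced additive Chow groups in the hope of
describing the $K$-theory of non-reduced schemes by algebraic cycles. The
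first case to consider is a truncated polynomial ring over a regular
semi-local ring $R$, essentially of finite type over a field.

Let $\TCH^n(R,n;m)$ be the additive higher Chow group of relative 0-cycles
over $R$ with modulus $m$. Let $\Tz^n(R,n;m)$ be the underlying group of
cycles and $\Tz^n_{\sfs}(R,n;m)$ its subgroup of sfs-cycles (see
\S~\ref{sec:ACG}). By pushing forward the symbol formed by the coordinates
of a cycle, Gupta and Krishna defined a map
\begin{equation}\label{eqn:cyc}
cyc_R \colon \Tz^n_{\sfs}(R,n;m) \to K_n(R[t]/(t^{m+1}),(t)).
\end{equation}
They showed in \cite{GK1} that it induces an isomorphism of pro-abelian
groups in characteristic zero, and they treated positive characteristic in
\cite{GK2}. The purpose of this paper is to give a short proof of the main
theorem of \cite{GK2}, in the following stronger form.

\begin{thm}\label{thm:Main}
Let $k$ be any field of characteristic $p>0$, let $R$ be a regular
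semi-local $k$-algebra essentially of finite type, and let $n \ge 1$.
There is a morphism of pro-abelian groups
\[
cyc'_R \colon \{\TCH^n(R,n;m)\}_{m \ge 1} \to
\{K_n(R[t]/(t^m),(t))\}_{m \ge 1}
\]
with the following properties.
\begin{enumerate}
\item It is natural in $R$.
\item It is an isomorphism.
\item Its composite with
$\{\Tz^n_{\sfs}(R,n;m)\}_m \to \{\TCH^n(R,n;m)\}_m$ is $cyc_R$.
If $R$ is a field, the same holds with $\Tz^n$ in place of $\Tz^n_{\sfs}$.
\end{enumerate}
\end{thm}

In \cite[Theorem~1.1]{GK2}, the map is injective in general and an
isomorphism for perfect $k$, and (3) is asserted when $R=k$ or $k$ is
infinite. Our map is the same as the one constructed there
(Remark~\ref{remk:Unique}). As in \cite{GK2}, the theorem has the following
consequence.

\begin{cor}\label{cor:Main}
Assume in addition that $R$ is a field, or that $k$ is infinite and perfect.
Then $cyc_R$ induces an isomorphism
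$\{\TCH^n(R,n;m)\}_m \xrightarrow{\cong} \{K_n(R[t]/(t^m),(t))\}_m$.
\end{cor}

Our proof shares two inputs with that of \cite{GK2}. One is the isomorphism
$\tau$ of R\"ulling \cite{R} and Krishna-Park \cite{KP1} from big de
Rham-Witt forms to additive higher Chow groups. The other is the computation
of the $K$-theory of truncated polynomial rings by Hesselholt-Madsen
\cite{HM} and Hesselholt \cite{H2} (see also \cite{H1}). It yields a natural
pro-isomorphism $\varepsilon$ from big de Rham-Witt forms to $K$-theory.
Krishna and Park already noted that such results combine to give a
description of the $K$-groups by cycles. However, $\varepsilon$ is
constructed through topological cyclic homology, and these results do not say
what $\varepsilon \circ \tau^{-1}$ does to a given cycle. The problem is to
obtain (2) and (3) for the same map.

Gupta and Krishna solve it by constructing a second map, through Milnor
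$K$-theory, and proving anew that this map is an isomorphism. They compare
three kinds of relative Milnor $K$-groups and pass from local to semi-local
rings with pro-sheaves. They use theorems of R\"ulling-Saito \cite{RS},
Geisser-Levine and Morrow \cite{Morrow}, and the last of these is the source
of the perfectness hypothesis. To prove (3), they use the Hyodo-Kato
generators of the de Rham-Witt complex, a norm computation, and the theorem
of \cite{GK1} that $cyc_k$ respects rational equivalence. None of these steps
is needed here. In their place we use two classical facts about Laurent
polynomial rings, recalled in Lemma~\ref{lem:Laurent}.

We do not reprove the intermediate result \cite[Theorem~1.3]{GK2} on Milnor
$K$-theory. For fields, a level-wise version of it is the subject of a recent
preprint of Park \cite{Park}.

\subsection{Outline of the proof}\label{sec:Outline}
We keep $\varepsilon$ and correct it, using only the fact that it is a
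natural isomorphism. In both $K$-theory and the de Rham-Witt complex, a class
which depends additively on a unit $y$ is a multiple of the class of $y$.
This forces $\varepsilon$ to take logarithmic forms to symbols, up to an
automorphism of the Witt vector functor. Such an automorphism is a series in
the operators $V_r$ and $F_s$. It therefore acts on forms of every degree,
and we can cancel it. This is done in \S~\ref{sec:Symbol}.

The resulting isomorphism agrees with $cyc$ on rational points. The limit of
the $K$-groups is torsion-free, so (3) can be checked over a finite extension
of the fraction field. Over a suitable extension, a given cycle becomes a sum
of rational points. This finishes the proof in \S~\ref{sec:End}.

The tools are not new. The first step is a form of Bass's contraction of a
functor (see \cite[\S~III.4]{Weibel}). For de Rham-Witt sheaves, a statement
close to Lemma~\ref{lem:Prim} was proved by Binda-R\"ulling-Saito \cite{BRS}.
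Lemmas~\ref{lem:Cartier} and~\ref{lem:Extend} are a variant of Cartier's
description of the endomorphisms of the Witt group \cite{Cartier}. The use of
Cartier theory for curves on $K$-theory goes back to Bloch \cite{Bloch} and
Stienstra \cite{Stienstra}. For $F$-finite regular local rings,
Proposition~\ref{prop:Symbol} follows from \cite[\S~6]{Morrow} and
\cite{GK2}, which build on \cite{Bloch}, \cite{Illusie} and \cite{RS}. Our
contribution is the observation that naturality alone suffices to normalize
$\varepsilon$, together with the reduction of (3) to rational points.

\section{The cycle class map}\label{sec:Prelim}
In this section, we fix our notations and recall the definition of $cyc_R$.

\subsection{Notations}\label{sec:Notations}
All rings are commutative $\F_p$-algebras, and regular rings are Noetherian.
We put $q=n-1$. For a ring $A$, we let $A_m=A[t]/(t^{m+1})$ and
$\wt{K}_*(A_m)=K_*(A_m,(t))$. We let $\W_m\Omega^*_A$ be the big de Rham-Witt
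complex, with its Frobenius and Verschiebung operators $F_s$ and $V_r$ (see
\cite[\S~1]{R} or \cite[\S~2]{KP1}). For $j \ge 0$, we set
\[
\W\Omega^j_A = \varprojlim_m \W_m\Omega^j_A, \qquad
C^j(A) = \varprojlim_m \wt{K}_{j+1}(A_m).
\]
We identify $\W_m(A) = (1+tA_m)^{\times} = \wt{K}_1(A_m)$ so that
$V_r[a] = 1-at^r$. Thus $\W\Omega^0_A = \W(A) = C^0(A)$.

For $b \in A^{\times}$, we write $\xi \cdot b$ for $\xi \dlog[b]$ if $\xi$ is
a de Rham-Witt form, and for the product of $\xi$ with $\{b\} \in K_1(A)$ if
$\xi$ is a $K$-theory class. In both cases, this is additive in $\xi$ and
takes products of units to sums. For a tuple $\mathbf{b}=(b_1,\ldots,b_q)$
of units, $\xi \cdot \mathbf{b}$ denotes the iterated product.

\subsection{Pro-abelian groups}\label{sec:Pro}
Limits of towers of abelian groups carry the inverse limit topology. Suppose
that $\{M_m\}$ has surjective transition maps. Then a homomorphism from
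$\varprojlim M_m$ to a discrete group is continuous if and only if it factors
through some $M_m$. Hence morphisms of pro-abelian groups
$\{M_m\} \to \{N_m\}$ are the same as continuous homomorphisms
$\varprojlim M_m \to \varprojlim N_m$. This applies to
$\{\W_m\Omega^j_A\}_m$ and to constant towers.

\subsection{The additive higher Chow groups}\label{sec:ACG}
Let $R$ be as in Theorem~\ref{thm:Main}, let
$\square = \P^1 \setminus \{1\}$, and let $t,y_1,\ldots,y_q$ be the
coordinates of $\A^1_R \times \square^q$. The faces are defined by setting
some of the $y_i$ equal to $0$ or $\infty$. The group $\Tz^n(R,n;m)$ is
generated by the integral closed subschemes $Z$ of codimension $n$ which meet
the faces properly and satisfy the modulus condition
\[
(m+1)\{t=0\} \le \textstyle\sum_i \{y_i=1\}
\]
on the normalization of the closure of $Z$ in $\A^1_R \times (\P^1)^q$. It is
a term of a cubical cycle complex, whose homology at this place is
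$\TCH^n(R,n;m)$ (see \cite[\S~3]{KP1}).

We call $Z$ \emph{good} if $Z=\Spec(B)$ is finite and flat over $R$ and the
coordinates $t,y_1,\ldots,y_q$ restrict to units $a,b_1,\ldots,b_q$ of $B$. A
good cycle has no boundary and satisfies the modulus condition for every $m$.

By definition, an irreducible sfs-cycle is finite over $R$ and meets no
proper face, and its coordinate ring is built from $R$ by successive
extensions $S \subset S[u]/(f)$ with $f$ monic. The remaining conditions in
the definition \cite[\S~6.2]{GK2} do not involve $m$, and we shall not need
them. Such a cycle is closed in $\A^1_R \times (\P^1)^q$ and misses the
divisors $\{y_i=1\}$, so the modulus condition says that $t$ is a unit on it.
Thus irreducible sfs-cycles are good, and $\Tz^n_{\sfs}(R,n;m)$ does not
depend on $m$. If $R$ is a field, the generators of $\Tz^n(R,n;m)$ are closed
points, and the same two statements hold for this whole group.

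\subsection{The cycle class map}\label{sec:CCM}
Let $\Aut(R)$ be the exact category of $R[t]$-modules which are finitely
generated and projective over $R$ and on which $t$ acts invertibly. These
modules are perfect over $R[t]$ and are supported away from $t=0$. So there
are maps $K(\Aut(R)) \to K(R[t],(t^{m+1}))$, compatible with change of $m$.
Since $K_*(R[t])=K_*(R)$, the boundary map
$\partial \colon \wt{K}_{j+1}(R_m) \to K_j(R[t],(t^{m+1}))$ is an
isomorphism. Composing with its inverse, we get maps
\[
\chi_R \colon K_j(\Aut(R)) \to C^j(R),
\]
which commute with flat base change. We use the sign conventions of
\cite{GK1} and \cite{GK2}: the map $\partial$ is right $K_*(R)$-linear, and
for $a \in R^{\times}$ it sends $1-a^{-1}t$ to the class of $R[t]/(t-a)$
\cite[Lemma~2.1]{GK1}. Therefore
\begin{equation}\label{eqn:chi}
\chi_R\bigl([R[t]/(t-a)] \cdot \{b_1,\ldots,b_q\}\bigr)
= \{1-a^{-1}t,b_1,\ldots,b_q\}
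\qquad (a,b_i \in R^{\times}).
\end{equation}

Let $Z=\Spec(B)$ be a good cycle and $f \colon Z \to \A^1_R$ the projection.
Then $f_*$ is an exact functor from finitely generated projective $B$-modules
to $\Aut(R)$. The cycle class of $Z$ is
\begin{equation}\label{eqn:cyc-def}
cyc_R([Z]) = \chi_R(f_*\{b_1,\ldots,b_q\}) \in C^q(R).
\end{equation}
Its components in the groups $\wt{K}_n(R_m)$ define the
maps~\eqref{eqn:cyc}.

\section{The de Rham-Witt complex and $K$-theory}\label{sec:DRW}
We now state the known results that we need and draw some direct consequences
from them. Recall that $\W_m\Omega^*_A$ is naturally a finite product of
$p$-typical de Rham-Witt groups $W_s\Omega^*_A$. The decomposition is
compatible with products, restriction maps and the forms $\dlog[b]$ (see
\cite[Theorem~1.11]{R} or \cite[\S~1]{H2}).

\subsection{The two comparison maps}
The following is \cite[Theorem~1.1 and \S~5]{KP1}. For fields, it is due to
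R\"ulling \cite{R}.

\begin{thm}\label{thm:KP}
For $R$ as in Theorem~\ref{thm:Main}, there are isomorphisms
\[
\tau_R \colon \W_m\Omega^q_R \xrightarrow{\cong} \TCH^n(R,n;m),
\]
natural in $R$ and compatible with change of $m$. If $R$ is a field,
$a \in R^{\times}$ and $b_i \in R \setminus \{0,1\}$, then
$\tau_R([a^{-1}] \cdot \mathbf{b})$ is the class of the rational point
$(a,b_1,\ldots,b_q)$.
\end{thm}

\begin{thm}[Hesselholt]\label{thm:H}
For regular $\F_p$-algebras $A$, there is an isomorphism of pro-abelian
groups $\varepsilon \colon \{\W_m\Omega^q_A\}_m \to \{\wt{K}_{q+1}(A_m)\}_m$
which is natural in $A$.
\end{thm}
\begin{proof}
We explain how to read this off from \cite[Theorem~A and \S~1]{H2}. That
theorem concerns the natural long exact sequences of \cite{HM},
\[
\cdots \to \bigoplus_{i \ge 0} \W_{i+1}\Omega^{q-2i}_A \xrightarrow{V_e}
\bigoplus_{i \ge 0} \W_{e(i+1)}\Omega^{q-2i}_A \to
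\wt{K}_{q+1}(A_{e-1}) \to \cdots .
\]
It says that for $e'>e$, the projection $A_{e'-1} \to A_{e-1}$ induces a map
of these sequences which is zero on the left-hand terms. On the $i$-th middle
summand, the map is restriction followed by multiplication by an element
$\alpha(e',e,i)$ of $\W(\F_p) = \prod_{p \nmid j} \Z_p$ which does not depend
on $A$. The $j$-th component of this element has valuation
\[
\sum_{0 \le h < i} \# \{v \ge 0 \mid e(h+1) < p^v j \le e'(h+1)\}.
\]
If $i>0$, this number tends to infinity with $e'$, so $\alpha(e',e,i)$
vanishes in $\W_{e(i+1)}(\F_p)$ for $e' \gg e$. Hence the tower of summands
with $i=0$ maps pro-isomorphically to the tower of $K$-groups. The elements
$\alpha(e',e,0)$ are units. Rescaling the $e$-th term of the former tower by
$\prod_{1 \le l<e} \alpha(l+1,l,0)^{-1}$ turns its transition maps into the
restriction maps.
\end{proof}

We also write $\varepsilon \colon \W\Omega^q_A \to C^q(A)$ for the induced
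isomorphism of topological groups.

\subsection{Passage to a finite field extension}
\begin{lem}\label{lem:Inj}
Let $R$ be a regular semi-local domain with fraction field $L$, and let $E$
be a finite extension of $L$. Then $C^q(R) \to C^q(E)$ is injective.
\end{lem}
\begin{proof}
The maps $\W_m\Omega^q_R \to \W_m\Omega^q_L$ are injective
\cite[\S~2.7]{KP1}. By Theorem~\ref{thm:H}, so is $C^q(R) \to C^q(L)$.

Since $E_m$ is free of rank $[E:L]$ over $L_m$, the transfer shows that
$[E:L]$ kills the kernel of $C^q(L) \to C^q(E)$. It remains to see that
$C^q(L) \cong \prod_{p \nmid j} \varprojlim_s W_s\Omega^q_L$ is torsion-free.
This group is a $\Z_p$-module, and the $p$-torsion of $W_{s+1}\Omega^q_L$
restricts to zero in $W_s\Omega^q_L$. The latter fact is
\cite[Proposition~I.3.4]{Illusie} for smooth $\F_p$-algebras, and $L$ is a
filtered union of such algebras.
\end{proof}

\subsection{Laurent polynomial rings}\label{sec:Laurent}
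Let $\sT$ be the category whose objects are the rings
$\F_p[x_1,\ldots,x_r,y_1^{\pm 1},\ldots,y_s^{\pm 1}]$ with $r,s \ge 0$, and
whose morphisms are all ring homomorphisms. Fix $m$, and let $M^j(A)$ denote
either $\wt{K}_{j+1}(A_m)$ for all $j$, or $\W_m\Omega^j_A$ for all $j$. For
a class $\mu$ over $A[u]$ or $A[u^{\pm 1}]$, we write $\mu(g)$ for its image
under the substitution $u \mapsto g$.

\begin{lem}\label{lem:Laurent}
Let $A \in \sT$ and $j \ge 1$. Every $\xi \in M^j(A[y^{\pm 1}])$ can be
written uniquely as
\begin{equation}\label{eqn:Laurent}
\xi = c + \mu(y) + \nu(y^{-1}) + \eta \cdot y,
\end{equation}
where $c \in M^j(A)$, $\eta \in M^{j-1}(A)$, and $\mu,\nu \in M^j(A[u])$
satisfy $\mu(0)=\nu(0)=0$.
\end{lem}
\begin{proof}
For $K$-theory, this is the fundamental theorem
\cite[Theorem~V.8.2]{Weibel}, applied to $A_m$ and to its retract $A$.

For forms, it is enough to treat $W_s\Omega^*$. We use its description by
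integral forms \cite[\S~I.2, Th\'eor\`eme~2.5]{Illusie}. For $S \in \sT$ with
variables $T_1,\ldots,T_d$, let $\sE_S$ be the complex of finite sums
\[
\omega = \sum c_{\kappa,I}\, T^{\kappa} \dlog T_I \qquad
(\kappa \in \Z[1/p]^d, \ I \subset \{1,\ldots,d\})
\]
such that $\omega$ and $d\omega$ have coefficients in $\Z_p$. For a variable
$T_i$ which is not inverted, we require $\kappa_i \ge 0$, and $\kappa_i>0$ if
$i \in I$. Put $V(T^{\kappa}\dlog T_I) = pT^{\kappa/p}\dlog T_I$. Then
$W_s\Omega^*_S = \sE_S/(V^s\sE_S + dV^s\sE_S)$, with $[T_i]$ corresponding to
$T_i$.

Now split $\sE_{A[y^{\pm 1}]}$ according to the sign of the exponent of $y$.
The positive and negative parts consist of the forms over $A[y]$ and
$A[y^{-1}]$ which vanish at the origin. The part of exponent zero is
$\sE_A \oplus \sE_A \dlog y$. Both $V$ and $d$ preserve these four summands
and commute with right multiplication by $\dlog y$. So the decomposition
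passes to the quotient.
\end{proof}

We call $c$ in~\eqref{eqn:Laurent} the \emph{constant term} of $\xi$ with
respect to $y$.

\section{The symbol isomorphism}\label{sec:Symbol}
The goal of this section is to modify $\varepsilon$ so that it takes
logarithmic forms to symbols.

\subsection{Primitive classes}
Let $M^j$ be as in \S~\ref{sec:Laurent}. We say that
$\xi \in M^j(A[y^{\pm 1}])$ is \emph{primitive} if $\xi(yz) = \xi(y)+\xi(z)$
in $M^j(A[y^{\pm 1},z^{\pm 1}])$. We use the same term for elements of the
limits $\W\Omega^j$ and $C^j$.

\begin{lem}\label{lem:Prim}
For $A \in \sT$ and $j \ge 1$, the map $\eta \mapsto \eta \cdot y$ is an
isomorphism from $M^{j-1}(A)$ onto the group of primitive classes in
$M^j(A[y^{\pm 1}])$.
\end{lem}
\begin{proof}
The class $\eta \cdot y$ is primitive, and it determines $\eta$ by
Lemma~\ref{lem:Laurent}. Conversely, write a primitive class $\xi$ as
in~\eqref{eqn:Laurent}, and take constant terms with respect to $z$ over the
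ring $A[y^{\pm 1}]$. The constant term of
\[
\xi(yz) = c + \mu(yz) + \nu(y^{-1}z^{-1}) + \eta \cdot y + \eta \cdot z
\]
is $c + \eta \cdot y$. The constant term of $\xi(y)+\xi(z)$ is $\xi + c$.
Hence $\xi = \eta \cdot y$.
\end{proof}

\begin{cor}\label{cor:Contract}
There is an automorphism $\psi$ of the topological group $\W(A)$, natural in
$A \in \sT$, such that
$\varepsilon(w \cdot \mathbf{b}) = \psi(w) \cdot \mathbf{b}$ for all
$A \in \sT$, $w \in \W(A)$ and $\mathbf{b} \in (A^{\times})^q$.
\end{cor}
\begin{proof}
Let $j \ge 1$, and let $\varepsilon_j \colon \W\Omega^j_A \to C^j(A)$ be an
isomorphism of topological groups which is natural on $\sT$. By naturality,
it identifies the two subgroups of primitive classes over $A[y^{\pm 1}]$.
Taking the limit over $m$ in Lemma~\ref{lem:Prim}, we see that these
subgroups are naturally isomorphic to $\W\Omega^{j-1}_A$ and $C^{j-1}(A)$ as
topological groups. We obtain a natural topological isomorphism
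$\varepsilon_{j-1}$ with
$\varepsilon_j(\eta \cdot y) = \varepsilon_{j-1}(\eta) \cdot y$. We may
substitute any unit of $A$ for $y$ in this identity. Now start from
$\varepsilon_q = \varepsilon$ and put $\psi = \varepsilon_0$.
\end{proof}

\subsection{Automorphisms of the Witt vectors}
Consider a series
\begin{equation}\label{eqn:Series}
\Phi = \sum_{r,s \ge 1} n_{rs} V_r F_s \qquad (n_{rs} \in \Z)
\end{equation}
in which, for each $r$, only finitely many $n_{rs}$ are non-zero. The image
of $V_r$ vanishes in $\W_m\Omega^j_A$ when $r>m$. So $\Phi$ defines a natural
continuous endomorphism of $\W\Omega^j_A$ for every $j$ and every
$\F_p$-algebra $A$. Let $\sD$ be the group of operators obtained in this way;
two series are identified if they act in the same way for all $j$ and $A$.
The identity $F_s \dlog[b] = \dlog[b]$ and the projection formula for $V_r$
give
\begin{equation}\label{eqn:Linear}
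\Phi(\omega \cdot b) = \Phi(\omega) \cdot b \qquad (b \in A^{\times}).
\end{equation}

\begin{lem}\label{lem:Cartier}
The group $\sD$ is closed under composition. Evaluation at
$[x] \in \W(\F_p[x])$ is a bijection from $\sD$ onto the subgroup
$1 + xt\,\F_p[x][[t]]$ of Witt vectors which vanish at $x=0$.
\end{lem}
\begin{proof}
With $g = \gcd(s,r')$, the standard relations give
\[
V_rF_s V_{r'}F_{s'} = g\, V_{rr'/g} F_{ss'/g}.
\]
As $rr'/g \ge \max(r, r'/s)$, a product of two series has only finitely many
terms with a given first index. This proves the first assertion.

For $\Phi$ as in~\eqref{eqn:Series}, we have
$\Phi[x] = \prod_{r,s} (1-x^st^r)^{n_{rs}}$. Every element of
$1 + xt\,\F_p[x][[t]]$ has this form, as one sees by matching the
coefficients of $t,t^2,\ldots$ in turn.

Suppose that $\Phi[x]$ is the zero Witt vector, and that $r$ is the least
first index which occurs in the series. The coefficient of $t^r$ in $\Phi[x]$
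is $-\sum_s n_{rs}x^s$, so $p$ divides $n_{rs}$ for all $s$. Since
$1-t^p=(1-t)^p$, we have $V_pF_p = V_p(1) = p$, and hence
$pV_rF_s = V_{pr}F_{ps}$. We can therefore rewrite $\Phi$ as a series whose
first indices all exceed $r$. By repeating this, we see that the image of
$\Phi$ vanishes in every $\W_m\Omega^j_A$. Thus $\Phi=0$.
\end{proof}

\begin{lem}\label{lem:Extend}
Every automorphism of the topological group $\W(A)$ which is natural in
$A \in \sT$ is given by a unit of the ring $\sD$.
\end{lem}
\begin{proof}
Let $\phi$ be a natural continuous endomorphism of $\W$ on $\sT$. By
naturality, $\phi[x]$ vanishes at $x=0$. So $\phi[x]=\Phi[x]$ for some
$\Phi \in \sD$. Then $\phi-\Phi$ kills
\[
[x_1]+\cdots+[x_N] = (1-x_1t) \cdots (1-x_Nt).
\]
This is the image of the generic polynomial $1+a_1t+\cdots+a_Nt^N$ under the
injection $\F_p[a_1,\ldots,a_N] \to \F_p[x_1,\ldots,x_N]$ given, up to sign,
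by the elementary symmetric functions. Hence $\phi-\Phi$ kills the generic
polynomial, and so it kills every polynomial in $\W(A)$ for $A \in \sT$. As
polynomials are dense, $\phi=\Phi$ on $\sT$.

If $\phi$ is an automorphism, then $\phi^{-1}$ is likewise given by some
$\Psi \in \sD$. Both $\Phi\Psi$ and $\Psi\Phi$ fix $[x]$, so both are equal
to $1$ in $\sD$ by Lemma~\ref{lem:Cartier}.
\end{proof}

\subsection{The normalized isomorphism}
\begin{prop}\label{prop:Symbol}
For regular $\F_p$-algebras $A$, there is a natural isomorphism of
pro-abelian groups
$\sigma_A \colon \{\W_m\Omega^q_A\}_m \to \{\wt{K}_{q+1}(A_m)\}_m$ such that
\begin{equation}\label{eqn:Symbol}
\sigma_A([a]\dlog[b_1] \cdots \dlog[b_q]) = \{1-at,b_1,\ldots,b_q\}
\end{equation}
in $C^q(A)$ for all $a \in A$ and $b_i \in A^{\times}$.
\end{prop}
\begin{proof}
Let $\psi$ be as in Corollary~\ref{cor:Contract}. By Lemma~\ref{lem:Extend},
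there is a unit $\Phi$ of $\sD$ which induces $\psi^{-1}$. By
\S~\ref{sec:Pro}, it defines a natural automorphism of
$\{\W_m\Omega^q_A\}_m$. So $\sigma = \varepsilon \circ \Phi$ is a natural
isomorphism. Over $\F_p[x,y_1^{\pm 1},\ldots,y_q^{\pm 1}]$,
equation~\eqref{eqn:Linear} and Corollary~\ref{cor:Contract} give
\[
\sigma([x] \cdot \mathbf{y}) = \varepsilon(\Phi[x] \cdot \mathbf{y})
= \psi(\Phi[x]) \cdot \mathbf{y} = \{1-xt,y_1,\ldots,y_q\}.
\]
The substitution $x \mapsto a$, $y_i \mapsto b_i$ yields~\eqref{eqn:Symbol}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:End}
We define
\[
cyc'_R = \sigma_R \circ \tau_R^{-1} \colon
\{\TCH^n(R,n;m)\}_m \to \{\wt{K}_n(R_m)\}_m.
\]
The target is the tower in Theorem~\ref{thm:Main} with its index shifted by
one. Parts (1) and (2) follow from Theorem~\ref{thm:KP} and
Proposition~\ref{prop:Symbol}. By \S~\ref{sec:ACG}, the towers of cycle
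groups in (3) are constant and are generated by good cycles. In view of
\S~\ref{sec:Pro}, the next lemma therefore proves (3) and completes the proof
of the theorem.

\begin{lem}\label{lem:Agree}
For every good cycle $Z$, we have $cyc'_R([Z]) = cyc_R([Z])$ in $C^q(R)$.
\end{lem}
\begin{proof}
The ring $R$ is a finite product of domains, and both sides are compatible
with the projections. So we may assume that $R$ is a domain, with fraction
field $L$. Let $Z=\Spec(B)$ have coordinates $a,b_1,\ldots,b_q$. Choose a
finite normal extension $E$ of $L$ which contains the field $B \otimes_R L$.
Then every point $z$ of the Artinian scheme $\Spec(B \otimes_R E)$ is
$E$-rational. Let $e_z$ be the length of its local ring. By
Lemma~\ref{lem:Inj}, it suffices to show that both classes have the image
\begin{equation}\label{eqn:Sum}
\sum_z e_z \{1-a(z)^{-1}t, b_1(z),\ldots,b_q(z)\}
\end{equation}
in $C^q(E)$.

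The flat pull-back of $[Z]$ to $E$ is $\sum_z e_z[z]$, and
$[z] = \tau_E([a(z)^{-1}] \cdot \mathbf{b}(z))$ by Theorem~\ref{thm:KP}. By
naturality and~\eqref{eqn:Symbol}, the image of $cyc'_R([Z])$
is~\eqref{eqn:Sum}.

By~\eqref{eqn:cyc-def}, the image of $cyc_R([Z])$ is
$\chi_E(G_*\{b_1,\ldots,b_q\})$, where $G$ is the exact functor
$P \mapsto P \otimes_B (B \otimes_R E)$ from finitely generated projective
$B$-modules to $\Aut(E)$. Choose a composition series of $B \otimes_R E$ as a
module over itself. The residue field at $z$ occurs $e_z$ times among its
factors. So $G$ has a filtration by exact subfunctors whose successive
quotients are the exact functors
\[
P \longmapsto E[t]/(t-a(z)) \otimes_E z^*P,
\]
each taken $e_z$ times. The additivity theorem \cite[\S~3]{Quillen} gives
\[
G_*\{b_1,\ldots,b_q\}
= \sum_z e_z\, [E[t]/(t-a(z))] \cdot \{b_1(z),\ldots,b_q(z)\}.
\]
By~\eqref{eqn:chi}, the map $\chi_E$ takes this class to~\eqref{eqn:Sum}.
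\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
The cycles in Theorem~\ref{thm:Main}(3) generate $\TCH^n(R,n;m)$ for every
$m$. This is clear if $R$ is a field. If $k$ is infinite and perfect, it is
the sfs-moving lemma \cite[Theorem~1.1]{KP2}. Hence the isomorphism $cyc'_R$
is the unique morphism of pro-abelian groups induced by $cyc_R$.
\end{proof}

\begin{remk}\label{remk:Unique}
Let $R$ be a domain with fraction field $L$. As in the proof of
Lemma~\ref{lem:Inj}, the map $\{\wt{K}_n(R_m)\}_m \to \{\wt{K}_n(L_m)\}_m$ is
a monomorphism. So $cyc'_R$ is determined by naturality and by property (3)
for the field $L$. In particular, it coincides with the map of
\cite[Theorem~1.1]{GK2}.
\end{remk}

\begin{thebibliography}{99}

\bibitem{BRS} F. Binda, K. R\"ulling, S. Saito,
\emph{On the cohomology of reciprocity sheaves},
Forum Math. Sigma \textbf{10} (2022); arXiv:2010.03301.

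\bibitem{Bloch} S. Bloch,
\emph{Algebraic $K$-theory and crystalline cohomology},
Publ. Math. IH\'ES \textbf{47} (1977), 187--268.

\bibitem{BE} S. Bloch, H. Esnault,
\emph{The additive dilogarithm},
Doc. Math., Extra Vol. (2003), 131--155.

\bibitem{Cartier} P. Cartier,
\emph{Modules associ\'es \`a un groupe formel commutatif. Courbes typiques},
C. R. Acad. Sci. Paris \textbf{265} (1967), A129--A132.

\bibitem{GK1} R. Gupta, A. Krishna,
\emph{Zero-cycles with modulus and relative $K$-theory},
Ann. K-Theory \textbf{5} (2020); arXiv:1906.08536.

\bibitem{GK2} R. Gupta, A. Krishna,
\emph{Relative $K$-theory via 0-cycles in finite characteristic},
Ann. K-Theory \textbf{6} (2021); arXiv:1910.06630.

\bibitem{H1} L. Hesselholt,
\emph{On the $p$-typical curves in Quillen's $K$-theory},
Acta Math. \textbf{177} (1996), 1--53.

\bibitem{H2} L. Hesselholt,
\emph{The tower of $K$-theory of truncated polynomial algebras},
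J. Topol. \textbf{1} (2008), 87--114; arXiv:math/0702877.

\bibitem{HM} L. Hesselholt, I. Madsen,
\emph{On the $K$-theory of nilpotent endomorphisms},
Contemp. Math. \textbf{271} (2001), 127--140.

\bibitem{Illusie} L. Illusie,
\emph{Complexe de de Rham-Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{KP1} A. Krishna, J. Park,
\emph{De Rham-Witt sheaves via algebraic cycles}, with an appendix by
K. R\"ulling, Compos. Math. \textbf{157} (2021); arXiv:1504.08181.

\bibitem{KP2} A. Krishna, J. Park,
\emph{A moving lemma for relative 0-cycles},
Algebra Number Theory \textbf{14} (2020), 991--1054.

\bibitem{Morrow} M. Morrow,
\emph{$K$-theory and logarithmic Hodge-Witt sheaves of formal schemes in
characteristic $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019);
arXiv:1512.04703.

\bibitem{Park} J. Park,
\emph{The big de Rham-Witt forms over fields and motives of non-reduced
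schemes}, arXiv:2512.01254.

\bibitem{Quillen} D. Quillen,
\emph{Higher algebraic $K$-theory: I},
Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{R} K. R\"ulling,
\emph{The generalized de Rham-Witt complex over a field is a complex of
zero-cycles}, J. Algebraic Geom. \textbf{16} (2007), 109--169.

\bibitem{RS} K. R\"ulling, S. Saito,
\emph{Higher Chow groups with modulus and relative Milnor $K$-theory},
Trans. Amer. Math. Soc. \textbf{370} (2018), 987--1043.

\bibitem{Stienstra} J. Stienstra,
\emph{Cartier-Dieudonn\'e theory for Chow groups},
J. Reine Angew. Math. \textbf{355} (1985), 1--66.

\bibitem{Weibel} C. Weibel,
\emph{The $K$-book: an introduction to algebraic $K$-theory},
Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
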